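\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Supersymmetric Gauge Theories and Matrix Models:\\ the Complete Chiral Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Dijkgraaf--Vafa correspondence from expectation values to the full algebra of chiral trace operators. We consider $U(N)$, $Sp(\ell)$ and $O(N)$ theories with one adjoint field and a single trace superpotential of any degree. The Konishi anomaly and one supermultiplet of finite $N$ relations define a ring that includes all fermionic and nilpotent operators. We prove that this ring is free over the couplings, and give a basis that is valid also where vacua collide. At weak coupling the ring is isomorphic to the algebra of critical points of the glueball superpotential, with the photinos kept to all orders. For $U(N)$ and a superpotential of degree $n+1$, its dimension is the coefficient of $\zeta^N$ in $\big((1+\zeta)/(1-\zeta)\big)^{2n}$.
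\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to determine the chiral ring of the $\mathcal N=1$ gauge theories that are solved by a one-matrix model. Dijkgraaf and Vafa \cite{dv} proposed that the glueball superpotential of these theories follows from the planar free energy. This was derived from supergraphs in \cite{dglvz} and from the generalized Konishi anomaly in \cite{cdsw}. Both derivations are presented by Argurio, Ferretti and Heise \cite{afh}, whose account is our starting point.

The correspondence in \cite{afh} concerns expectation values. These do not determine the chiral ring, because a nilpotent operator vanishes in every vacuum. Nilpotent operators are present whenever there is a massless photino, and more appear when vacua collide, as they do at massless monopole and Argyres--Douglas points. To know the ring one needs its dimension, a basis and a sufficient set of relations. For pure gauge theory the answer is $S^h\propto\Lambda^{3h}$, with $h$ the dual Coxeter number \cite{cdsw,witten}, and the classical part of this statement is now established for all simple groups \cite{cf}.

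With an adjoint field the closest work is that of Svr\v cek \cite{svrcek}. He supplemented the $U(N)$ anomaly equations with instanton corrected relations for $\tr\Phi^j$ and $\tr W_\alpha\Phi^j$, and showed that their solutions are exactly the supersymmetric vacua. Terms quadratic in the photinos are dropped in most of that analysis. Ferrari and Wens \cite{ferrari,fw} proved that the finite $N$ relations select the extrema of the glueball superpotential, and Ferrari \cite{phases} counted the vacua and studied the polynomial equations for their expectation values. To our knowledge, neither a basis nor the dimension of the full ring has been obtained for general $N$ and general superpotential.

We obtain both, for the three classical series. There is one further finite $N$ relation, which in general does not follow from those of \cite{svrcek}. Once it is included, the anomaly implies all the multi-trace identities that are needed. For $U(N)$ and $Sp(\ell)$ a basis consists of the products of the lowest traces with at most as many factors as the rank. For $O(N)$ there is a second sector, generated by one explicit operator. The relations of the ring turn out to be exactly the identities obeyed by the matrix model solution with free photinos.

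The theorem is an algebraic statement about a ring given by generators and relations, and it is proved in full. Its application to the gauge theory uses the customary physical assumptions, which we state in Section 5.1. We do not treat flavors, exceptional groups or the Pfaffian operators of $SO(2\ell)$.

The paper is organized as follows. Section 2 defines the ring and states the result. Section 3 derives the trace identities from the anomaly, which bounds the dimension from above. Section 4 obtains the same number as a lower bound from the matrix model and completes the proof. Section 5 gives the physical interpretation and an example. Appendix A contains the facts about the multi-cut solution that we use, and Appendix B is a guide to the literature.

\section{The chiral ring and the Konishi anomaly}

\subsection{Generators and relations}

The gauge group is $U(N)$, or $Sp(\ell)$ with $N=2\ell$, or $O(N)$ with $N\ge5$. In each case $\ell$ denotes the rank, and we set
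\beq
\epsilon=0,\ 2,\ -2\qquad\hbox{for}\qquad U(N),\ Sp(\ell),\ O(N).
\eeq
The superpotential is $\tr W(\Phi)$, with
\beq
W'(z)=z^n+\sum_{j<n}g_jz^j,\qquad n\ge1 .
\eeq
For $Sp$ and $O$ the polynomial $W'$ is odd. The instanton factor is $q\propto\Lambda^{2h}$. We write $\hat q=q$ for $U$ and $O$, and $\hat q=q^2$ for $Sp$. The couplings generate the polynomial ring $K=\C[g_j,q]$.

Inside a chiral trace $\Phi$ commutes with the gluino superfields $W_1,W_2$, and these anticommute. The single trace operators are therefore
\beq
u_j=\tr\Phi^j,\qquad w_{\alpha j}=\tr W_\alpha\Phi^j,\qquad r_j=\tr W_1W_2\Phi^j ,
\eeq
with $u_0=N$. For $Sp$ and $O$ the traces of an odd number of fields are zero and are omitted. We regard the other traces as free generators of a supercommutative algebra over $K$, and form the Laurent series
\beq
T=\frac\epsilon z+\sum_{j\ge0}\frac{u_j}{z^{j+1}},\quad
w_\alpha=\sum_{j\ge0}\frac{w_{\alpha j}}{z^{j+1}},\quad
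R=\sum_{j\ge0}\frac{r_j}{z^{j+1}},\quad y=W'-2R .
\eeq
To say that a series is \emph{polynomial} is to impose that the coefficients of its negative powers vanish.

We absorb the loop factor in the normalization of $W_\alpha$. The anomaly equations \cite{cdsw,sosp} then say that
\beq
Y=y^2,\qquad y\,w_\alpha,\qquad c=yT+2w_1w_2\qquad\hbox{are polynomial.}
\label{A}
\eeq
The term $\epsilon/z$ in $T$ accounts for the single trace part of the $Sp$ and $O$ anomalies. The non-perturbative validity of (\ref{A}) is discussed in \cite{exact,fw}.

To express the finiteness of $N$, define
\beq
F=z^{N+\epsilon}\exp\Big(-\sum_{j\ge1}\frac{u_j}{jz^j}\Big),\qquad
P=F+\frac{\hat q}F,\qquad D=F-\frac{\hat q}F .
\eeq
Thus $F'=TF$, and classically $F=z^\epsilon\det(z-\Phi)$. Put $P_*=2q$ for $Sp$ and $P_*=0$ otherwise. We impose that
\beq
z^{-\epsilon}(P-P_*),\qquad z^{-\epsilon}Dw_\alpha,\qquad
z^{-\epsilon}(Dy'-2Pw_1w_2)\qquad\hbox{are polynomial.}
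\label{B}
\eeq
The first condition is the known relation between $T$ and the Seiberg--Witten curve $D^2=P^2-4\hat q$ \cite{cdsw,ao}. The second was found for $U(N)$ in \cite{svrcek}. The third completes them to a multiplet. Indeed, for Grassmann parameters $\eta_\alpha$, replacing $F$ by
$F\exp(-\eta_1w_1-\eta_2w_2+\frac12\eta_1\eta_2y')$ turns $P$ into
\beq
P-D(\eta_1w_1+\eta_2w_2)+\tfrac12\eta_1\eta_2(Dy'-2Pw_1w_2).
\eeq
Apart from the term $W''$ in $y'$, this replacement is the $\mathcal N=2$ shift $\Phi\to\Phi+\eta_1W_1+\eta_2W_2$. Since $D'=TP$, we also have
\beq
Dy'-2Pw_1w_2=(Dy)'-cP .
\label{third}
\eeq

We call $\QQ$ the quotient of the free algebra by (\ref{A}) and (\ref{B}), and $\QQ_{g,q}$ its specialization to numerical couplings. All the relations are homogeneous for the weights
\beq
[u_j]=j,\quad [w_{\alpha j}]=j+\tfrac{n+1}2,\quad [r_j]=j+n+1,\quad [g_j]=n-j,\quad [q]=2h ,
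\label{weights}
\eeq
where $h=N,\ \ell+1,\ N-2$ for the three series.

\subsection{Statement of the result}

Call a trace \emph{low} if it has $j<n$ and is not the constant $u_0$. Let $\BB_\ell$ be the set of non-zero monomials of degree at most $\ell$ in the low traces. This set is empty for $\ell<0$. Its cardinality $d(\ell)$ is given by
\beq
\sum_{\ell\ge0}d(\ell)\zeta^\ell=
\begin{cases}
(1+\zeta)^{2n}/(1-\zeta)^{2n}&\hbox{for }U,\\[2pt]
(1+\zeta)^{n-1}/(1-\zeta)^{n+1}&\hbox{for }Sp\hbox{ and }O .
\end{cases}
\label{count}
\eeq
For $O(N)$ we put $k=3$ if $N$ is odd and $k=4$ if $N$ is even, and define
\beq
\Omega=\hbox{the coefficient of $z^0$ in }F\,y^k .
\label{omega}
\eeq

\begin{theorem}
\begin{enumerate}
\item[(a)] $\QQ$ is a free $K$-module. For $U(N)$ and $Sp(\ell)$ the set $\BB_\ell$ is a basis. For $O(N)$ the set $\BB_\ell\cup\Omega\,\BB_{\ell-k}$ is a basis. Hence, for all couplings, the dimension of $\QQ_{g,q}$ is
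\[
d=d(\ell)\quad\hbox{for $U$ and $Sp$},\qquad d=d(\ell)+d(\ell-k)\quad\hbox{for $O$}.
\]
\item[(b)] If $W'$ has simple zeros and $q\ne0$ is small enough, the matrix model resolvents give an isomorphism of $\QQ_{g,q}$ with the product of the algebras of the vacua listed in Section 4.2. A polynomial in the traces and couplings vanishes in $\QQ$ if and only if it vanishes in all these algebras, for all such couplings.
\item[(c)] For $U(N)$ and $Sp(\ell)$, let $(a,b)$ be the coefficient of $r_{n-1}^{\,\ell}$ in the expansion of $ab$ in the basis $\BB_\ell$. This pairing is non-degenerate for all couplings.
\end{enumerate}
\end{theorem}

The simplest case is a mass term, $n=1$, for $Sp$ or $O$. The only low trace is $S=r_0$. Equations (\ref{A}) give $y^2=z^2-4S$, $w_\alpha=0$ and $F=\big((z+y)/2\big)^{N+\epsilon}$. The first relation in (\ref{B}) becomes $S^{N-2}=q$ for $O(N)$ and $(-S)^{\ell+1}=q$ for $Sp(\ell)$. On the other hand $d(\ell)=\ell+1$, so the theorem gives the dimensions $\ell+1$, $2\ell-1$ and $2\ell-2$ for $Sp(\ell)$, $O(2\ell+1)$ and $O(2\ell)$. These are the three dual Coxeter numbers.

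\section{Trace identities via the Konishi anomaly}

In this section we work in the ring $\QQ_0$ obtained by setting $g_j=q=0$, where all vacua coincide. We show that it is spanned by the $d$ operators of Theorem 1(a).

\subsection{A determinant criterion}

Let $x$ be a commuting variable and let $\theta_1,\theta_2$ be Grassmann variables. They stand for $\Phi$ and $W_1,W_2$. Put $\sigma=\theta_1\theta_2$.

For $U(N)$, let $B$ be the algebra they generate, and set $X=x$, $Z=z$ and $\varphi_\alpha=\theta_\alpha$. Let $\tau:B\to\QQ_0$ be the linear map sending each monomial to the corresponding trace.

For $Sp$ and $O$, let $B$ be the span of the monomials of even total degree, and set $X=x^2$, $Z=z^2$ and $\varphi_\alpha=x\theta_\alpha$. Here $\tau$ sends each non-constant monomial to one half of the trace.

In all cases we take $\tau(1)=\ell$. The algebra $B$ is a free $\C[X]$-module with basis $1,\varphi_1,\varphi_2,\sigma$. Define
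\beq
p=Z^\ell\exp\Big(-\sum_{j\ge1}\frac{\tau(X^j)}{jZ^j}\Big),\qquad
\delta(b)=p\,\exp\tau\log\Big(1-\frac b{Z-X}\Big).
\eeq
Here $b$ is a Grassmann even element of $B[Z]$ with auxiliary parameters as coefficients, and everything is expanded in those parameters and in $1/Z$. One should think of $\delta(b)$ as $\det(Z-X-b)$. We abbreviate $\eta_1\varphi_1+\eta_2\varphi_2$ by $\eta\varphi$.

\begin{lemma}
Suppose that, in some quotient of $\QQ_0$, the series $\delta(\eta\varphi+s\sigma)$ is polynomial in $Z$ at each order in $\eta_\alpha$ and $s$. Then that quotient is spanned by $\BB_\ell$. The same holds if $\ell$ is replaced by any non-negative integer in $\tau(1)$, $p$ and $\BB_\ell$.
\end{lemma}

\noindent\emph{Proof.} Take monomials $a_0,\dots,a_\ell$ in $B$, and let $b=\sum_i e_ia_i$. The parameter $e_i$ has the same statistics as $a_i$ and obeys $e_i^2=0$.

Every element of $B[Z]$ is a multiple of $Z-X$ plus a $\C[Z]$-linear combination of $1,\varphi_\alpha,\sigma$. Order by order in the $e_i$ we can therefore solve
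\beq
Z-X-b=(1+f)\,(Z-X-b_0-\eta\varphi-s\sigma).
\eeq
Here $f$ has coefficients in $B[Z]$, while $b_0,\eta_\alpha,s$ have coefficients in $\C[Z]$, and all of them vanish at $e_i=0$. It follows that
\beq
\delta(b)=e^{\tau\log(1+f)}\,\delta(b_0+\eta\varphi+s\sigma).
\eeq
The first factor is polynomial because $f$ is nilpotent. In the second factor, a constant $b_0$ only shifts $Z$ to $Z-b_0$. Its Taylor coefficients in $(b_0,\eta,s)$ are thus polynomial by hypothesis, and it remains polynomial when $b_0,\eta,s$ are nilpotent polynomials in $Z$. So $\delta(b)$ is polynomial.

Now write $\delta(b)=Z^\ell\exp\big(-\sum_j\tau((X+b)^j)/jZ^j\big)$. The coefficient of $1/Z$ is homogeneous of degree $\ell+1$ in $X+b$. Its $e_0\cdots e_\ell$ component therefore involves only the $a_i$, and its vanishing reads
\beq
\tau(a_0)\cdots\tau(a_\ell)=\sum\pm\big(\hbox{products of at most $\ell$ traces}\big).
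\label{trace}
\eeq
Each $a_i$ occurs exactly once in every term, so (\ref{trace}) preserves the total number of $\Phi$'s.

At $g_j=0$, equations (\ref{A}) express every trace with $j\ge n$ through operators with fewer $\Phi$'s. For instance $r_{n+j}=\sum_{a+b=j-1}r_ar_b$. An induction on the number of $\Phi$'s, and for a fixed number of $\Phi$'s on the number of traces, now reduces any monomial to the span of $\BB_\ell$. \hfill$\Box$

\subsection{Unitary groups}

For $U(N)$ we have $b^2=-2\eta_1\eta_2\sigma$ and $b^3=0$ when $b=\eta\varphi+s\sigma$. This gives
\beq
\delta(\eta\varphi+s\sigma)=p\,e^{-sR}\big(1-\eta_1w_1-\eta_2w_2-\eta_1\eta_2(R'+w_1w_2)\big).
\label{deltaU}
\eeq
At $q=0$ we have $P=D=F=p$. By (\ref{third}), the relations (\ref{B}) say that $p$, $pw_\alpha$ and $py$ are polynomial.

Consider the set of series $f$ for which both $pf$ and $pyf$ are polynomial. It is closed under multiplication by polynomials. It is also closed under multiplication by $y$, since $y^2$ is polynomial, and hence under multiplication by $R$. It contains $1$, and it contains $w_\alpha$ because $yw_\alpha$ is polynomial. Finally,
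\begin{align}
p\,(y'-2w_1w_2)&=(py)'-cp,\nonumber\\
py\,(y'-2w_1w_2)&=\tfrac12\,pY'-2(yw_1)(pw_2),
\end{align}
so it contains $R'+w_1w_2=\frac12(W''-y'+2w_1w_2)$.

Every coefficient of (\ref{deltaU}) is therefore polynomial, and $\BB_\ell$ spans $\QQ_0$.

\subsection{Symplectic groups}

The first steps are common to $Sp$ and $O$. We have $F=z^\kappa p(Z)$, with
\beq
\kappa=2,\ -1,\ -2\qquad\hbox{for}\qquad Sp(\ell),\ O(2\ell+1),\ O(2\ell).
\eeq
For the orthogonal groups $\kappa=2-k$. A dot will denote $\partial_Z$. The series $w_\alpha$ and
\beq
v=y/z,\qquad t=zT=2Z\dot p/p+\kappa,\qquad h_j=p\,v^j
\eeq
depend only on $Z$. The relations of $\QQ_0$ imply that
\beq
Y=Zv^2,\quad \rho_\alpha=vw_\alpha,\quad c=vt+2w_1w_2,\quad p,\quad pw_\alpha,\quad h_1
\label{C}
\eeq
are polynomial in $Z$. Only $h_1$ needs comment. By (\ref{third}), the last relation in (\ref{B}) makes $(2Z\partial_Z+\kappa+1)h_1$ polynomial. This operator multiplies $Z^{-j}$ by $\kappa+1-2j$, which is non-zero for all $j\ge1$.

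Inside $\delta$ we now have $(\eta\varphi)^2=-2\eta_1\eta_2X\sigma$, and
\beq
\delta(\eta\varphi+s\sigma)=p\,e^{-s\hat R}\Big(1-\tfrac12(\eta_1w_1+\eta_2w_2)
-\eta_1\eta_2\big(\tfrac14w_1w_2+\partial_Z(Z\hat R)\big)\Big),
\eeq
where $\hat R=\frac14(W'/z-v)$. So Lemma 1 applies if $h_j$, $h_jw_\alpha$ and $h_j(w_1w_2-Z\dot v)$ are polynomial for all $j\ge0$.

It is enough to check the $h_j$. Indeed, $\dot Y=v^2+2Zv\dot v$, and so for $j\ge1$
\beq
h_jw_\alpha=h_{j-1}\rho_\alpha,\qquad h_jw_1w_2=\rho_1h_{j-1}w_2,\qquad
2Z\dot v\,h_j=\dot Yh_{j-1}-h_{j+1} .
\label{ids}
\eeq
The remaining case is $2p(w_1w_2-Z\dot v)=cp-(2Z\partial_Z+\kappa)h_1$.

To study $h_j$, start from $(2Z\partial_Z+\kappa)h_j=th_j+2jZ\dot v\,h_{j-1}$, and use $vt=c-2w_1w_2$ and (\ref{ids}). For $j\ge2$ we find
\beq
(2Z\partial_Z+\kappa+j)\,h_j=c\,h_{j-1}+j\dot Yh_{j-2}-2\rho_1h_{j-2}w_2 .
\label{rec}
\eeq
Suppose that $h_0,\dots,h_{j-1}$ are polynomial. Since $Zh_j=Yh_{j-2}$, the only possible negative power in $h_j$ is a term $\Omega_j/Z$. The right hand side of (\ref{rec}) is polynomial, so
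\beq
(\kappa+j-2)\,\Omega_j=0 .
\label{obstruction}
\eeq

We conclude that \emph{for any $\kappa>0$ the conditions (\ref{C}) imply the hypothesis of Lemma 1}. In particular $\BB_\ell$ spans $\QQ_0$ for $Sp(\ell)$.

\subsection{Orthogonal groups}

For $O(N)$ the coefficient in (\ref{obstruction}) vanishes at $j=k$ and nowhere else. Thus $h_0,\dots,h_{k-1}$ are polynomial. Since $Fy^k=Zh_k$, the residue $\Omega_k$ is the operator $\Omega$ of (\ref{omega}). In the quotient $\QQ_0/(\Omega)$ the induction continues for all $j$, so this quotient is spanned by $\BB_\ell$.

It remains to bound the ideal generated by $\Omega$. We will show that
\beq
\Omega p,\qquad \Omega pw_\alpha,\qquad \Omega h_1\qquad\hbox{are divisible by }Z^k .
\label{divisible}
\eeq
First, $Zh_{k+1}=Yh_{k-1}$ is polynomial. The $1/Z$ term of (\ref{rec}) at $j=k+1$ then gives
\beq
h_k=\frac\Omega Z+\hbox{polynomial},\qquad h_{k+1}=\frac{c(0)\,\Omega}Z+\hbox{polynomial}.
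\label{poles}
\eeq

Introduce a second variable $\tilde Z$, and let a tilde denote evaluation at $\tilde Z$. Suppose that an expression
\beq
\Xi=\frac{U_1(\tilde Z)}Z+(-1)^k\,\frac{U_2(Z)}{\tilde Z}+\hbox{polynomial},
\label{xi}
\eeq
with polynomials $U_1,U_2$, vanishes at $\tilde Z=Z$ together with its first $k-1$ derivatives in $\tilde Z$. Then $Z\tilde Z\,\Xi=(Z-\tilde Z)^kM(Z,\tilde Z)$ for some polynomial $M$. Setting $Z=0$ or $\tilde Z=0$ shows that $U_1$ and $U_2$ are divisible by $Z^{k-1}$, and that their coefficients of $Z^{k-1}$ are both equal to $M(0,0)$.

Put $V=v-\tilde v$. In each of the following four expressions every term contains $k$ differences, so each has the required vanishing:
\beq
\begin{array}{l|l|l}
\Xi/(p\tilde p)&U_1&U_2\\ \hline
V^k&\Omega p&\Omega p\\
w_\alpha V^k&0&\Omega pw_\alpha\\
tV^k+2k\,w_1(w_2-\tilde w_2)V^{k-1}&0&\Omega tp\\
vV^k&\Omega\,(c(0)p-kh_1)&\Omega h_1
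\end{array}
\label{table}
\eeq
To verify that they have the form (\ref{xi}) with these $U_1,U_2$, expand
\beq
p\tilde p\,V^k=\sum_{j=0}^k(-1)^{k-j}\binom kj\,h_j\tilde h_{k-j}
\eeq
and use (\ref{poles}). This gives the first and fourth rows at once. For the second row, note that $h_jw_\alpha$ is polynomial for all $j\le k$, by (\ref{C}) and (\ref{ids}).

For the third row, $th_0=2Z\dot p+\kappa p$ is polynomial. So is $th_j=ch_{j-1}-2\rho_1h_{j-2}w_2$ for $2\le j\le k$, and so is $h_jw_1w_2$ for $1\le j\le k-1$. The two terms not covered by these remarks add up to the polynomial
\beq
(-1)^{k-1}k\,(th_1+2pw_1w_2)\,\tilde h_{k-1}=(-1)^{k-1}k\,cp\,\tilde h_{k-1}.
\eeq
The only pole left is that of $(-1)^ktp\,\tilde h_k$, as stated.

We can now read off (\ref{divisible}). By the first row $\Omega p$ is divisible by $Z^{k-1}$. The $Z^{k-1}$ coefficient of $tp$ is $2(k-1)+\kappa=k$ times that of $p$, so the third row improves this to $Z^k$. The second row gives the claim for $\Omega pw_\alpha$. The fourth row then shows that $\Omega h_1$ is divisible by $Z^{k-1}$, and that its $Z^{k-1}$ coefficient equals $-k$ times itself. That coefficient is therefore zero.

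If $\ell<k$, then $\Omega=0$, because $p$ is monic of degree $\ell$. Otherwise, pass to the quotient of $\QQ_0$ by the annihilator of $\Omega$. By (\ref{divisible}), the conditions (\ref{C}) hold there after the replacements
\beq
p\to p/Z^k,\qquad \ell\to\ell-k,\qquad \kappa\to\kappa+2k ,
\eeq
which leave $t$ and the non-constant traces unchanged. The new $\kappa$ is positive, so this quotient is spanned by $\BB_{\ell-k}$. Hence the ideal $(\Omega)$ is spanned by $\Omega\,\BB_{\ell-k}$, and $\QQ_0$ is spanned by $\BB_\ell\cup\Omega\,\BB_{\ell-k}$.

\section{The chiral ring via the matrix model}

We now take $W'$ with simple zeros $a_i$, and a small $q\ne0$. We construct enough quotients of $\QQ_{g,q}$ to show that its dimension is at least $d$.

\subsection{Resolvents with photinos}

Let $R(z;S)=\frac12\big(W'-\sqrt{W'^2+f}\big)$ be the planar resolvent of the one-matrix model. The small polynomial $f$, of degree less than $n$, is parameterized by the filling fractions $S_i$ of the cuts near the $a_i$. We write $\partial_i=\partial/\partial S_i$.

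Let $G$ be the primitive of $R$ with $G=(\sum_iS_i)\log z+O(1/z)$, and let $b_i$ be an end point of the $i$-th cut. Define
\beq
\Pi_i=W(b_i)-2G(b_i)=-S_i\log S_i+(\hbox{holomorphic at }S=0).
\label{period}
\eeq
The second equality is proved in Appendix A. Both $G$ and $\Pi_i$ are defined up to integer combinations of the $2\pi iS_j$. The $\Pi_i$ are the derivatives $\partial_i\FF$ of the planar free energy, including its measure term \cite{dv,civ}, although our proof uses only (\ref{period}).

A classical vacuum has $N_i$ eigenvalues at $a_i$. For $U(N)$ we put $\nu_i=N_i$. For $Sp$ and $O$ we label the zeros so that $a_{-i}=-a_i$. Then $N_{-i}=N_i$, and we put $\nu_i=N_i$ except for $\nu_0=N_0+\epsilon$. Introduce Grassmann variables $\lambda_{\alpha i}$, the photinos, and set
\beq
\LL=\sum_i\nu_i\partial_i-\sum_{i,j}\lambda_{1i}\lambda_{2j}\partial_i\partial_j ,
\eeq
\beq
w_\alpha=\sum_i\lambda_{\alpha i}\partial_iR,\qquad T=\LL R,\qquad F=e^{\LL G},\qquad q_i=e^{-\LL\Pi_i}.
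\label{map}
\eeq
The exponentials do not depend on the choice of branches, because the $\nu_i$ are integers. The expansion of $F$ at infinity agrees with its definition in Section 2.

These series solve (\ref{A}). Indeed $y^2=W'^2+f$ is polynomial. Acting on it with $\sum_i\lambda_{\alpha i}\partial_i$ gives $-4yw_\alpha$, and acting with $\LL$ gives $-4(yT+2w_1w_2)$.

For $Sp$ and $O$ we impose $S_{-i}=S_i$ and $\lambda_{\alpha,-i}=-\lambda_{\alpha i}$ after differentiating. Then $R$ and $T$ are odd in $z$ and $w_\alpha$ is even, as they must be. In these cases we call the cuts with $i>0$ \emph{unitary}; their mirror images need no separate treatment. For $U(N)$ all cuts are unitary.

\subsection{The vacua and their algebras}

For $U(N)$ the glueball superpotential, including the Veneziano--Yankielowicz term and the photino couplings, is
\beq
W_{\rm eff}=\LL\FF+\log q\,\sum_iS_i .
\eeq
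Its critical point equations, on all branches of the logarithms, are $q_i=q$. In general we impose the following conditions.

\begin{enumerate}
\item At a unitary cut with $N_i>0$ we impose $q_i=\hat q$, and leave $\lambda_{\alpha i}$ free.
\item At a unitary cut with $N_i=0$ we set $S_i=\lambda_{\alpha i}=0$.
\item At the central cut of $Sp$ we impose $F(0)=q$, for every $N_0\ge0$.
\item At the central cut of $O$ we take the solutions of $q_0=q$ if $N_0\ge3$. We also take $S_0=0$ if $N_0=0,1,3,4$. If $N_0=2$, we take $S_0$ to be a free parameter with $S_0^2=0$.
\end{enumerate}

By (\ref{period}), at $\lambda=0$ the function $q_i$ is $S_i^{\nu_i}$ times a holomorphic function that does not vanish at $S=0$. In the third condition, $F(0)$ is a boundary value at the midpoint of the cut. The two boundary values are equal because $F$ is even, and we will see below that their product is $q_0$. So at $\lambda=0$, $F(0)$ is $S_0^{\nu_0/2}$ times a non-vanishing holomorphic function.

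These non-vanishing factors can be absorbed by a local change of the coordinates $S_i$. When the nilpotent parameters are set to zero, the equations thus become $S_i^{\nu_i}=\hat q$, or $S_0^{\nu_0/2}=q$ for $Sp$. Their solutions are simple. By the implicit function theorem each extends uniquely to a solution depending on the nilpotent parameters. Functions of $S$ are evaluated on such a solution by their Taylor series, which terminate.

We call each solution a vacuum. Its \emph{algebra} is the Grassmann algebra of its free photinos, tensored with $\C[S_0]/(S_0^2)$ when there is an $O(2)$ factor. In that case $S_0$ represents the bilinear of the $O(2)$ photino.

Let us add up the dimensions of these algebras, with $\zeta$ counting the rank. A unitary cut contributes the factor
\beq
1+\sum_{N_i\ge1}4N_i\,\zeta^{N_i}=\Big(\frac{1+\zeta}{1-\zeta}\Big)^2 .
\eeq
There are $n$ such cuts for $U(N)$, and $(n-1)/2$ otherwise. The central cut of $Sp$ has $N_0/2+1$ solutions and contributes $(1-\zeta)^{-2}$. The central cut of $O$ has total multiplicity $1,1,2,2,3$ for $N_0=0,\dots,4$, and $N_0-2$ for $N_0\ge5$. For odd and even $N_0$ respectively it contributes
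\begin{align}
1+2\zeta+3\zeta^2+5\zeta^3+7\zeta^4+9\zeta^5+\dots&=(1+\zeta^3)/(1-\zeta)^2,\nonumber\\
1+2\zeta+3\zeta^2+4\zeta^3+6\zeta^4+8\zeta^5+\dots&=(1+\zeta^4)/(1-\zeta)^2 .
\end{align}
Comparing with (\ref{count}), the total dimension is $d$ in every case.

\subsection{The finite $N$ relations}

We check that (\ref{B}) holds in each of these algebras. The functions $P$, $Dw_\alpha$ and $Dy$ are holomorphic away from the cuts and grow at most polynomially. By (\ref{third}) it is enough to examine them near each cut.

At an empty unitary cut, $\LL$ contains no $\partial_i$. For $S_i=0$ the function $G$ is holomorphic near $a_i$, whatever the other $S_j$ are. So there is no singularity.

Consider next an open cut, $S_i\ne0$, before imposing the vacuum equations. Let $b$ be one of its end points, and put
\beq
\chi=(z-b)^{1/2},\qquad \beta_\alpha=\sum_j\lambda_{\alpha j}\partial_jb .
\eeq
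Since $(W-2G)'=y$, we have $W-2G=\Pi_i+\chi^3H$. Here and below the letter $H$ denotes functions holomorphic in $(z,S)$ near $z=b$. Differentiating, we find
\begin{gather}
F=q_i^{1/2}e^{L},\qquad L=\chi H_1+\frac{\beta_1\beta_2}\chi H_2,\nonumber\\
y=\chi H_3,\qquad w_\alpha=\chi H_{4\alpha}+\frac{\beta_\alpha}\chi H_5 .
\end{gather}
As $L$ is odd in $\chi$, the two boundary values of $F$ on the cut have product $q_i$.

The pole in $L$ is the effect of the photinos. Because $(\beta_1\beta_2)^2=0$,
\begin{align}
\cosh L&=\cosh(\chi H_1)+\frac{\beta_1\beta_2}\chi H_2\sinh(\chi H_1),\nonumber\\
\sinh L&=\sinh(\chi H_1)+\frac{\beta_1\beta_2}\chi H_2\cosh(\chi H_1).
\end{align}
Thus $\cosh L$ and $y\sinh L$ are holomorphic in $z$. So is $w_\alpha\sinh L$, since its only possible pole has the coefficient $\beta_\alpha\beta_1\beta_2=0$.

It follows that $F+q_i/F$, $(F-q_i/F)w_\alpha$ and $(F-q_i/F)y$ are regular at both end points. Their boundary values agree near the end points, hence along the whole cut, and so they extend holomorphically across it. This holds jointly in $(z,S)$, so it remains true when $S$ is given a nilpotent part. On a vacuum $q_i=\hat q$, and the three functions are $P$, $Dw_\alpha$ and $Dy$. This proves (\ref{B}) for $U(N)$, and for $O(N)$ when the central cut is open.

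For $Sp$ we have shown that $P-2q$, $Dw_\alpha$ and $Dy'-2Pw_1w_2$ are even polynomials. They must also vanish at $z=0$. The condition $F(0)=q$ gives $P(0)=2q$ and $D(0)=0$. Moreover $w_\alpha(0)=0$, because $yw_\alpha$ is an odd polynomial and $y(0)\ne0$. So all three vanish.

Finally, consider the closed central cut of $O(N)$. At $S_0=0$ the function $y$ has a simple zero $z_0(S)$ near the origin, with $z_0=0$ for symmetric fillings. There $G$ is holomorphic, while $\partial_0R=-\partial_0f/4y$ has a simple pole of residue one. Hence
\beq
\partial_0G\big|_{S_0=0}=\log(z-z_0)+\hbox{holomorphic}.
\label{closed}
\eeq
For $N_0=0,1,3,4$ it follows that $y$ and $w_\alpha$ are regular, and that $F$ is $z^{\nu_0}$ times an invertible function. Since $|\nu_0|\le2$, the three series in (\ref{B}) have at most double poles before multiplication by $z^2$, as required.

For $N_0=2$ the operator $\LL$ contains no $\partial_0$. The functions $\log F$, $w_\alpha$ and $y'$ each involve at most two derivatives of $G$. By (\ref{closed}), $F^{\pm1}$, $w_\alpha$ and $y'$ all have the form $H_1+S_0z^{-2}H_2$ near the origin. Since $S_0^2=0$, this form is preserved by products, and (\ref{B}) holds again.

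\subsection{Completion of the proof}

Each vacuum now gives a homomorphism from $\QQ_{g,q}$ to its algebra. It is surjective, for the following reason. At $S=0$ the matrix $\partial_ir_j$, $0\le j<n$, is the Vandermonde matrix $a_i^{\,j}$. So the $S_i$ are locally holomorphic functions of $r_0,\dots,r_{n-1}$, and their nilpotent parts are polynomials in these traces. The equations $w_{\alpha j}=\sum_i\lambda_{\alpha i}\partial_ir_j$ can then be solved for the photinos.

Different vacua give different maximal ideals, because the $\nu_i$ and the numerical values of the $S_i$ are contour integrals of $T$ and $R$. By the Chinese remainder theorem, $\QQ_{g,q}$ maps onto the product of all the algebras. Therefore
\beq
\dim\QQ_{g,q}\ge d
\label{lower}
\eeq
on a Zariski dense set of couplings.

By Section 3, the $d$ homogeneous operators in Theorem 1(a) span $\QQ$ modulo the couplings. The couplings have positive weight, so by induction on the weight these operators span $\QQ$ over $K$. By (\ref{lower}), the coefficients of any $K$-linear relation among them vanish on a Zariski dense set, and hence identically. This proves (a).

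The surjection onto the product of the algebras is then an isomorphism, since the dimensions agree. If an element of $\QQ$ vanishes in all these algebras, its coefficients in the basis vanish on a Zariski dense set, so it is zero. This proves (b).

For (c), filter $\QQ_0$ by the number of $\Phi$'s, and let $\mathrm{gr}\,\QQ_0$ be the associated graded ring. Let $\mathcal C$ be the free algebra of traces modulo (\ref{trace}) and modulo the traces with $j\ge n$. It is spanned by $\BB_\ell$ and maps onto $\mathrm{gr}\,\QQ_0$.

Let $\bar B$ be $B$ modulo the monomials divisible by $x^n$. Then $\mathcal C$ also maps onto the algebra $\mathrm{Sym}^\ell\bar B$ of graded symmetric tensors, by sending $\tau(a)$ to the sum of the $\ell$ copies of $a$. Indeed (\ref{trace}) holds there, because $\delta(b)$ becomes a product of $\ell$ linear factors, and these sums generate the symmetric tensors. Both targets have dimension $d(\ell)$, so
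\beq
\mathrm{gr}\,\QQ_0\simeq\mathrm{Sym}^\ell\bar B .
\eeq

The coefficient of $x^{n-1}\theta_1\theta_2$ in a product is a non-degenerate pairing on $\bar B$. Its $\ell$-th tensor power is invariant under permutations, so it stays non-degenerate on symmetric tensors. Hence every non-zero homogeneous element of $\mathrm{gr}\,\QQ_0$ has a non-zero multiple of the top weight $2n\ell$. By taking leading terms, the same is true in $\QQ_0$.

The only basis element of that weight is $r_{n-1}^{\,\ell}$, so the pairing in (c) is non-degenerate at $g=q=0$. Its determinant is a homogeneous polynomial in the couplings that does not vanish at the origin. It is therefore a non-zero constant, which proves (c).

\section{Some consequences}

\subsection{The operator ring of the gauge theory}

Let $\QQ_{\rm phys}$ be the ring generated by the traces and couplings in the gauge theory. Assume the usual low energy description: for generic $W$ and small $q$ the vacua are those of Section 4.2, with free photinos and with resolvents (\ref{map}). By Theorem 1(b), every relation of $\QQ_{\rm phys}$ then holds in $\QQ$. In other words, \emph{every relation among the chiral traces of the gauge theory is a consequence of (\ref{A}) and (\ref{B})}.

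The resulting surjection $\QQ_{\rm phys}\to\QQ$ is an isomorphism if (\ref{A}) and (\ref{B}) hold as operator statements. For $U(N)$ this follows from another standard assumption, that quantum effects deform the classical relations without creating operators. The classical ring is spanned by $\BB_\ell$, by the trace identity for $N\times N$ matrices and the equations of motion. Then $\QQ_{\rm phys}$ has $d$ generators over $K$, and a surjection onto a free module of rank $d$ is injective.

Under these assumptions the matrix model at weak coupling fixes the whole multiplication table. The structure constants are polynomials in $g_j$ and $q$, so they also hold at points where the glueball description is singular. When several vacua merge, freeness implies that the dimension of the resulting local algebra is the sum of their dimensions. For $U(N)$, a generic vacuum with $m$ photons contributes $4^m$ to this sum.

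\subsection{The third relation is needed}

Take $U(N)$ with $2\le N<n$, omit the last relation in (\ref{B}), and set $g_j=q=0$ and $u_j=0$ for $j\ge1$. Then $F=z^N$, and the second relation in (\ref{B}) says that $w_{\alpha j}=0$ for $j\ge N$. The last anomaly equation only determines
\beq
N\,r_j=\sum_{a+b=j}w_{1a}w_{2b}.
\eeq
The Grassmann even consequences of the other two anomaly equations have weight at least $2n+1$. So $r_N$, which has weight $N+n+1$ and is a non-empty sum of photino bilinears, is not zero.

The omitted relation says that $z^Ny$ is polynomial, which gives $r_N=0$. It is therefore independent of the others.

\subsection{An example}

Take $U(2)$ with $W'=z^2-a^2$, for which $d=32$. We discard the overall photino by setting $w_{\alpha0}=0$. This divides the dimension of each algebra in Section 4.2 by four. The traces $r_0,r_1$ are fixed by the last equation in (\ref{A}), so the generators are $\mu=\frac12u_1$ and $\omega_\alpha=w_{\alpha1}$. The relations give
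\beq
P=(z-\mu)^2+\mu^2-a^2,\qquad Dw_\alpha=\omega_\alpha,\qquad c=2z+2\mu .
\eeq
Take the $1/z$ term of $yw_\alpha$, and evaluate the identity $cD^2=(Dy)P'+2\omega_1\omega_2$ at $z=\mu$. The results are
\beq
\mu\,\omega_\alpha=0,\qquad \omega_1\omega_2=2\mu\big((\mu^2-a^2)^2-4q\big).
\label{example}
\eeq
These relations leave the eight operators $1,\mu,\dots,\mu^4,\omega_1,\omega_2,\omega_1\omega_2$, so they are complete.

The vanishing of the right hand side of the second relation is, up to a shift of $\Phi$, the vacuum equation obtained in \cite{svrcek}. We see that it is not an operator identity: the polynomial equals a photino bilinear.

For generic couplings there are four vacua of multiplicity one, and a Coulomb vacuum at $\mu=0$ of multiplicity four. At $a^4=4q\ne0$ two of the former reach $\mu=0$. The local algebra there has the basis $1,\mu,\mu^2,\mu^3,\omega_1,\omega_2$, with $\omega_1\omega_2=-4a^2\mu^3$. Its dimension is $6=4+1+1$.

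\appendix

\section{Periods of the multi-cut matrix model}

Surround the simple zeros $a_i$ of $W'$ by small disjoint circles $C_i$, and let $S_i=\frac1{2\pi i}\oint_{C_i}R\,dz$. To first order $R=-f/4W'$, so the $S_i$ are holomorphic coordinates on the space of small $f$. By Weierstrass preparation, inside $C_i$ we have
\beq
y=e_i(z)\sqrt{(z-z_i)^2-4s_i},
\eeq
where $z_i$, $s_i$ and $e_i$ are holomorphic in $S$ and $e_i$ has no zeros. Expanding the square root gives $S_i=s_i\big(e_i(z_i)+O(s_i)\big)$. In particular the cut closes exactly when $S_i=0$.

Put $z=z_i+\xi+s_i/\xi$. Then $y\,dz=E\,d\xi/\xi$, where $E=e_i(z)\big((z-z_i)^2-4s_i\big)$ is holomorphic in $z$. The Laurent series of $E$ is invariant under $\xi\to s_i/\xi$, so
\beq
E=-2S_i+\sum_{j\ge1}E_j(S)\,\big(\xi^j+s_i^j\xi^{-j}\big),
\eeq
with $E_j$ holomorphic at $S=0$. Integrating,
\beq
W-2G=\gamma_i(S)-2S_i\log\xi+\sum_{j\ge1}\frac{E_j(S)}j\big(\xi^j-s_i^j\xi^{-j}\big).
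\eeq
Evaluation at a fixed small $\xi\ne0$ shows that $\gamma_i$ is holomorphic at $S=0$. At the end points $\xi=\pm\sqrt{s_i}$ the sum vanishes, and so $\Pi_i=\gamma_i-S_i\log s_i$. This proves (\ref{period}). The two end points give values that differ by a multiple of $2\pi iS_i$, and hence the same $q_i$.

\section{Bibliographical note}

Several ingredients of the proof come from earlier work. The solution (\ref{map}) of the anomaly equations is the auxiliary superfield construction of \cite{cdsw}, also explained in \cite{afh}. With the photinos set to zero, Section 4.3 reduces to the known equivalence between the glueball equations and the factorization of the Seiberg--Witten curve \cite{civ,csw,ferrari,fw}. The interpretation of vacua as local factors of the chiral ring appears in \cite{svrcek}. The shift $N_0\to N_0\pm2$ is familiar from the $Sp$ and $SO$ matrix models \cite{sosp,ao}, and the special treatment of factors of low rank was studied in \cite{lowrank}.

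Equation (\ref{trace}) is the fundamental trace identity of matrix invariant theory \cite{procesi}. Presenting such identities by the polynomiality of a generating series is close to the treatment of Weyl modules in \cite{cp}. Here they are derived from the anomaly, so we do not need to know the classical ring in advance.

For $n=1$ and $N\ge7$, the operator $\Omega$ is proportional to $S^{\ell+1}$. This is the first power of the glueball that vanishes on the Cartan subalgebra. Operators of this kind have recently been studied in $\mathcal N=4$ theories \cite{chang,klm}. The shifts $k=3,4$ also equal the reductions of rank for non-trivial commuting triples in $Spin(N)$ \cite{ks}. We have not used either connection.

\end{document}
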